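# A short proof that posets of treewidth two have dimension at most 12

Claude

*Autonomous unpublished manuscript*

**Abstract.** Joret, Micek, Trotter, Wang and Wiechert proved that a poset whose cover graph has treewidth at most 2 has dimension at most 1276. Seweryn simplified the proof and lowered the bound to 12. We give a much shorter proof of the bound 12. The linear extensions are constructed explicitly by concatenating lists and inserting one list into another, and the construction is checked by one short induction. We also raise the lower bound for this problem from 4 to 6.

## 1. Introduction

All posets are finite. The *dimension* of a poset $P$ is the least positive integer $d$ for which there are $d$ linear extensions of $P$ such that, whenever $x\not\le y$ in $P$, one of them has $y<x$.

**Previous results.** The dimension is at most 3 if the cover graph is a forest (Trotter and Moore [10]), and at most 4 if it is outerplanar (Felsner, Trotter and Wiechert [5]). It is bounded if the cover graph has pathwidth 2 (Biró, Keller and Young [1]). Kelly's construction [8] shows that it is unbounded for treewidth 3.

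Joret, Micek, Trotter, Wang and Wiechert [7] settled the case of treewidth 2, with the bound 1276. Seweryn [9] gave a much simpler proof with the bound 12. To my knowledge, his is both the simplest proof and the best bound known; see also the overview in [2]. Boundedness also follows from a general theorem of Joret, Micek, Pilipczuk and Walczak [6] on minor-closed classes. The best lower bound I know of is 4, attained with an outerplanar cover graph [5]. Seweryn [9] suggested that examples of larger dimension should exist.

**What is new.** The main contribution is a simpler proof of the following theorem, which contains the main theorem of [7] and has the same constant as [9].

**Theorem 1.** *Every poset whose cover graph has treewidth at most 2 has dimension at most 12.*

The proofs in [7] and [9] sort the incomparable pairs into classes by signatures read from a tree-decomposition. Their main work is to show that no class contains a strict alternating cycle. Here that work is replaced by an explicit insertion rule and one inductive lemma, Lemma 4. No tree-decompositions, signatures or alternating cycles are needed.

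Two ingredients are borrowed.

- From Seweryn [9] I take the series-parallel supergraph and the use of its mirror symmetry together with poset duality. The count $12=4+8$ is also the same as his.
- Observation 3 is the idea behind the outerplanar bound in [5]. A general form of it appears in [3].

The only result used without proof is the standard fact that every graph of treewidth at most 2 is a subgraph of a *2-tree* [4]. A 2-tree is a graph obtained from a single edge by repeatedly adding a new vertex adjacent to both ends of an existing edge.

The second contribution is independent of the first and confirms Seweryn's suggestion.

**Theorem 2.** *There is a poset of height 3 and dimension at least 6 whose cover graph has treewidth 2.*

## 2. Proof of Theorem 1

Write $U(x)=\{z: z\ge x\}$ and $D(y)=\{z: z\le y\}$. Both sets are connected in the cover graph, and they are disjoint if $x\not\le y$.

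A *list* is a sequence of distinct elements; it need not respect the order of $P$. An element $y$ of a list *precedes* a set $A$ if $y$ comes strictly before every element of $A$ that occurs in the list.

**Observation 3.** *For every list $\lambda$ of all elements of $P$, there is a linear extension of $P$ that has $y<x$ whenever $y$ precedes $U(x)$ in $\lambda$.*

*Proof.* Let $f(z)$ be the first position in $\lambda$ occupied by an element of $U(z)$. If $z\le z'$, then $f(z)\le f(z')$. If $y$ precedes $U(x)$, then $f(y)<f(x)$. So sort $P$ by $f$, breaking ties by any fixed linear extension. ∎

### 2.1. Pieces

A *series-parallel graph* with terminals $s,t$ is built from single edges by series and parallel compositions. We call each graph occurring in a fixed such construction a *piece*. We write a piece as $(s,V,t)$, where $s,t$ are its terminals and $V$ is its set of other vertices. There are three kinds of pieces.

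- An *edge* $st$, with $V=\emptyset$.
- A *series* piece, the union of two parts $(s,V_1,m)$ and $(m,V_2,t)$ sharing only the vertex $m$. Here $V=V_1\cup\{m\}\cup V_2$.
- A *parallel* piece, the union of two parts $(s,V_1,t)$ and $(s,V_2,t)$ sharing only the vertices $s,t$. Here $V=V_1\cup V_2$.

Every 2-tree is series-parallel, since adding a vertex replaces an edge by the parallel composition of that edge and a two-edge path.

Take a 2-tree containing the cover graph of $P$. Adding isolated elements to $P$ does not decrease its dimension, so we may assume that the vertex set of the 2-tree is $P$. Attach a pendant edge at each of its two terminals. This gives a series-parallel graph $G=(s_0,P,t_0)$. Fix a construction of $G$, and regard $s_0$ and $t_0$ as incomparable with all other elements.

Compositions glue pieces only at their terminals. Hence every piece $(s,V,t)$ has the following property.

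> $(\ast)$ A connected set of vertices of $G$ that meets $V$ and is not contained in $V$ contains $s$ or $t$.

### 2.2. Two lists

For each piece $(s,V,t)$ we define two lists $\alpha,\beta$ of the elements of $V$. For an edge both are empty. Otherwise let $\alpha_i,\beta_i$ be the lists of the $i$-th part.

- **Series.** Concatenate: $\alpha=\alpha_1\,m\,\alpha_2$ and $\beta=\beta_1\,m\,\beta_2$.
- **Parallel.** To get $\alpha$, insert $\alpha_2$ into $\alpha_1$. To get $\beta$, insert $\beta_1$ into $\beta_2$. In both cases the inserted list is placed, as one block, immediately before the first element of $U(t)$ in the receiving list, or at the end if there is no such element.

Neither operation changes the relative order of the elements of a part.

**Lemma 4.** *Let $(s,V,t)$ be a piece and let $y\in V$. Suppose that $s\le y$, $x\le t$ and $x\not\le y$. Then $y$ precedes $U(x)$ in at least one of the lists $\alpha,\beta$ of this piece, and in both if $x\notin V$.*

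*Proof.* The hypotheses give $s\notin U(x)$ and $t\notin D(y)$. We use induction on the construction. The piece is not an edge, since $y\in V$.

*Series.* Suppose first that $x\le m$. Then $D(y)$ contains $s$ and avoids $m$ and $t$, so by $(\ast)$ it misses $\{m\}\cup V_2$. Thus $y\in V_1$. Induction applied to $(s,V_1,m)$ gives the result, because $\alpha_1$ and $\beta_1$ are initial segments of $\alpha$ and $\beta$.

Now suppose that $x\not\le m$. Then $U(x)$ contains $t$ and avoids $s$ and $m$, so by $(\ast)$ it misses $V_1\cup\{m\}$. If $y\in V_1\cup\{m\}$, then $y$ precedes $U(x)$ in both lists. If $y\in V_2$, then $m\in D(y)$ by $(\ast)$, and induction applied to $(m,V_2,t)$ gives the result.

*Parallel.* Exchanging the two parts exchanges $\alpha$ and $\beta$, so we may assume that $y\in V_1$. By induction with $t$ in place of $x$, the element $y$ precedes $U(t)$ in $\alpha_1$. The insertion rule therefore gives

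$$y \text{ precedes } V_2 \text{ in } \alpha, \qquad y \text{ precedes } U(t)\cap V_2 \text{ in } \beta. \tag{1}$$

If $x\in V_2$, then $x\notin V_1$. By induction $y$ precedes $U(x)$ in $\alpha_1$, and hence in $\alpha$ by (1).

If $x\notin V_2$, then by $(\ast)$ every chain of cover relations from $x$ up to an element of $V_2$ contains $t$, since it avoids $s$. So $U(x)\cap V_2\subseteq U(t)$, and by (1), $y$ precedes $U(x)\cap V_2$ in both lists. The result now follows by induction applied to $(s,V_1,t)$. ∎

### 2.3. Twelve linear extensions

Consider the following six lists of $P$.

- The lists $\alpha,\beta$ of the whole graph $G$.
- The lists $\alpha',\beta'$ of $G$, defined in the same way after exchanging the two terminals of every piece. This also exchanges the two parts of every series piece.
- The list $\sigma$ defined by plain concatenation, and its reverse. That is, $\sigma=\sigma_1\,m\,\sigma_2$ for a series piece and $\sigma=\sigma_1\,\sigma_2$ for a parallel piece. For every piece $(s,V,t)$, the set $V$ is an interval of $\sigma$.

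Observation 3 turns these lists into six linear extensions of $P$. The dual poset has the same cover graph, so the same construction, with the same pieces, gives six linear extensions of the dual. Reversing them gives six more linear extensions of $P$.

Let $x\not\le y$. We show that one of these twelve extensions has $y<x$. We use the following consequence of $(\ast)$.

> $(\ast\ast)$ In any piece, a nonempty connected subset of $V$ lies in $V_1$ or in $V_2$, unless the piece is a series piece and the subset contains $m$.

Take a smallest piece with $U(x)\cup D(y)\subseteq V$. The two sets are disjoint, so by $(\ast\ast)$ one of them lies in some $V_i$. By minimality the other does not lie in that $V_i$. Passing to the dual poset and exchanging $x$ with $y$ if necessary, we may therefore assume that some piece $(s,V,t)$ satisfies

$$U(x)\subseteq V \quad\text{and}\quad D(y)\not\subseteq V .$$

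Take a smallest such piece. Then $U(x)$ lies in neither $V_1$ nor $V_2$. By $(\ast\ast)$ this is a series piece and $x\le m$, so $m\notin D(y)$. It remains to show that $y$ precedes $U(x)$ in one of the six lists.

- If $y\notin V$, then $y$ precedes $V\supseteq U(x)$ in $\sigma$ or in its reverse.
- If $y\in V_1$, then $s\le y$ by $(\ast)$ applied to $D(y)$ and $(s,V_1,m)$. By Lemma 4 for $(s,V_1,m)$, the element $y$ precedes $U(x)$ in $\alpha_1$ or $\beta_1$, and hence in $\alpha_1\,m\,\alpha_2$ or $\beta_1\,m\,\beta_2$. These lists contain all of $U(x)$, and later operations preserve relative order. So $y$ precedes $U(x)$ in the list $\alpha$ or $\beta$ of $G$.
- If $y\in V_2$, the same argument with the terminals exchanged shows that $y$ precedes $U(x)$ in $\alpha'$ or $\beta'$.

This proves Theorem 1. ∎

## 3. Proof of Theorem 2

Let $n=3^5+1$. Let $H$ be the 2-tree with vertices $s,t,m_1,\dots,m_n$ and edges $st$, $sm_i$ and $tm_i$ for $1\le i\le n$.

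The poset $P$ consists of the vertices of $H$ together with two elements $e^-,e^+$ for each edge $e$ of $H$. Its order is generated by the relations $e^-<v<e^+$, where $v$ is an end of $e$. Thus $P$ has height 3, and $e^-\le f^+$ holds exactly when $e$ and $f$ have a common end.

The cover graph is a subgraph of the 2-tree obtained from $H$ by joining each $e^-$ and each $e^+$ to both ends of $e$. It contains a cycle, so its treewidth is exactly 2.

Suppose that $\dim P\le5$, and take five linear extensions witnessing this, with repetitions allowed. In each of them, each $m_i$ lies below both of $s,t$, between them, or above both. By the pigeonhole principle, two of the $m_i$, say $m$ and $m'$, have the same position relative to $s$ and $t$ in all five extensions.

- Since $m\not\le (st)^+$, some extension has $m$ above both $s$ and $t$.
- Since $(st)^-\not\le m$, some extension has $m$ below both $s$ and $t$.
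- Since $(tm')^-\not\le (sm)^+$, some extension has both of $s,m$ below both of $t,m'$. By the choice of $m$ and $m'$, this extension has $s<m<m'<t$.

Exchanging $m$ with $m'$, or $s$ with $t$, or both, in the last argument shows that each of the four orders

$$s<m<m'<t,\qquad s<m'<m<t,\qquad t<m<m'<s,\qquad t<m'<m<s$$

occurs in some extension. Together with the first two, this gives six distinct extensions, a contradiction. ∎

The maximum dimension of a poset whose cover graph has treewidth at most 2 therefore lies between 6 and 12. I do not know its exact value.
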